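# A short proof of Conant's classification of generalized Urysohn spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant proved that the Urysohn space over a distance monoid $R$, assuming quantifier elimination, has $\mathrm{SOP}_n$ exactly when the archimedean complexity of $R$ is at least $n$. We give a short, self-contained proof using only finite walks with lengths in $R$. The same method proves his theorems on stability, simplicity, SU-rank, the finitary strong order property and imaginaries.

## 1. Introduction

A *distance monoid* is a commutative monoid $(R,+,0)$ with a translation-invariant total order whose least element is $0$. Fix a countable one. Let $U$ be the countable ultrahomogeneous $R$-metric space into which all finite $R$-metric spaces embed. Let $T$ be its theory in the language with a binary relation $d(x,y)\le r$ for each $r\in R$.

The *archimedean complexity* $\operatorname{arch}(R)$ is the least $m$ such that
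$$r_0+r_1+\dots+r_m=r_1+\dots+r_m\qquad\text{whenever } r_0\le r_1\le\dots\le r_m,$$
or $\omega$ if there is none. Let $J$ be the set of non-maximal $e\in R$ with $2e=e$.

A formula $\varphi(x,y)$ in tuples has an *infinite chain* if there are $a^0,a^1,\dots$ with $\varphi(a^k,a^l)$ for all $k<l$. An *$n$-cycle* is a family $(c^k)_{k\in\mathbb Z/n}$ with $\varphi(c^k,c^{k+1})$ for all $k$. For $n\ge3$, $\mathrm{SOP}_n$ says that some formula has an infinite chain and no $n$-cycle [S]. For $n=2$ this condition is equivalent to instability.

An indiscernible sequence $(a^k)$ of possibly infinite tuples is *$n$-cyclic* if $\operatorname{tp}(a^0,a^1)$ has an $n$-cycle. The *strong order rank* $\mathrm{SO}(T)$ is the least $m$ such that all indiscernible sequences are $(m+1)$-cyclic, or $\omega$ if there is none. The *finitary strong order property* says that some indiscernible sequence with finitely many nonconstant coordinates is $n$-cyclic for no $n$.

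**Theorem (Conant [C1]).** *Suppose $T$ has quantifier elimination.*

1. *$\mathrm{SO}(T)=\operatorname{arch}(R)$. For $n\ge3$, $T$ has $\mathrm{SOP}_n$ iff $\operatorname{arch}(R)\ge n$. It is stable iff $r+s=\max(r,s)$ for all $r,s$.*
2. *$T$ does not have the finitary strong order property.*
3. *$T$ is simple iff $r+r+s=r+s$ for all $r\le s$. It is supersimple iff it is simple and $J$ is well-ordered, and then its SU-rank is the order type of $J$. It is superstable iff it is stable and $R$ is well-ordered.*
4. *$T$ has weak elimination of imaginaries iff $J\subseteq\{0\}$.*

Part 1 is the central result, and Sections 2 and 3 contain its entire proof. Together, the four parts cover all four theorems in the introduction of [C1].

### Previous proofs

The only proof of part 1 that I know in this generality is Conant's, which builds on work of Conant and Terry [CT]. It passes to a completed monoid $R^*$, constructed in [C2], and uses semicontinuity of addition there. The upper bound rests on a criterion for cyclicity proved by induction and case analysis [CT, Lemma 3.7]. The lower bound writes down a full metric, whose triangle inequality needs a further case analysis, omitted in [C1, Lemma 6.7] as "quite tedious".

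Conant's proof of part 3 depends on a description of forking for all these theories, adapted from [CT]. The simplicity criterion can now also be deduced from part 1 and the theorem of Kaplan, Ramsey and Simon that binary $\mathrm{NSOP}_3$ theories are simple [KRS]. His proof of part 4 uses Kruckman's classification of definable equivalence relations on tuples [Kr, Proposition 5.5.3].

### What is new

The contribution is the proof, which uses none of those results. We work with inequalities and never assign distances to pairs in the monster model, so $R^*$ is not needed.

- For the upper bound, we lift an arbitrary obstruction from $\mathbb Z/n$ to $\mathbb Z$ and correct its endpoint by inserting one edge. No criterion for cyclicity is needed.
- For the lower bound, we observe that a certain walk must take one extra step. There are no triangles to check.
- Simplicity reduces to two one-line estimates, and weak elimination of imaginaries to deleting one point from a minimal defining set.

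Several ingredients are inherited. Lemma 1 is a version for inequalities of the familiar shortest-path completion; see [CT] and [HKN, §3]. The estimate (B) and its combination with (A) occur in [C1, §6], and our lower-bound formula is extracted from the example there. The pigeonhole step for part 2 comes from [CT] and [C1, §5]. Proposition 4 reformulates Conant's description of forking in the simple case, as Koponen [Ko] did for finite $R$. The isosceles triangle in Lemma 5 comes from [C1, §7]. Covering maps are also used to study $\mathrm{SOP}_n$ in [M].

## 2. Shortcuts

Work in a monster model of $T$. There, $d(x,y)\le r$ is just a relation, and $d(x,y)>r$ is its negation. These relations are symmetric, increase with $r$, and obey the triangle inequality. The relation $d\le 0$ is equality, and $d\le\max R$ always holds if $\max R$ exists. Since $U$ is homogeneous, there is only one $1$-type over $\emptyset$.

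A *condition* is one of the following, with the pair $x,y$ regarded as unordered:

- an *edge* $d(x,y)\le r$, of *length* $r$;
- a *gap* $d(x,y)>s$, whose *bound* $s$ is not maximal in $R$.

A *shortcut* in a set $\Sigma$ of conditions is a gap $d(x,y)>s$ of $\Sigma$ together with a walk from $x$ to $y$, along edges of $\Sigma$, of total length at most $s$. The empty walk has length $0$.

**Lemma 1.** *A set of conditions is consistent with $T$ iff it has no shortcut.*

*Proof.* A shortcut contradicts the triangle inequality. For the converse we may assume, by compactness, that the set is finite. Choose $t\in R$ greater than the bounds of all its gaps. Let $\rho(x,y)$ be the minimum of $t$ and the lengths of all walks from $x$ to $y$. This exists because only walks without repeated vertices matter.

Concatenating walks shows that $\rho$ is a pseudometric. It satisfies the edges by definition, and the gaps because there is no shortcut. Its metric quotient embeds in $U$. ∎

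From now on assume quantifier elimination, so the conditions true of a tuple determine its type. Lemma 1 then allows parameters, provided the set includes all conditions true of them. Indeed, treat the parameters as variables, realize the set, and move them back by an automorphism.

We use two observations throughout.

**(A)** *If $\operatorname{arch}(R)\le m$ and $w$ is a sum with at least $m$ terms $\ge r$, then $w+2r=w$.*

The definition of $\operatorname{arch}(R)$ gives $w+r=w$. Apply this twice.

**(B)** *If $(u^k,v^k)_k$ is an indiscernible sequence of pairs of points and $d(u^k,v^l)\le r$ for some $k\ne l$, then any two of the points $v^k$ are within $2r$.*

By indiscernibility, two terms of $(v^k)$ are within $r$ of a single term of $(u^k)$. Those two are within $2r$, and hence so are any two.

## 3. The strong order rank

**Proposition 2.** *For $n\ge2$ the following are equivalent:*

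(a) *$\operatorname{arch}(R)\ge n$;*

(b) *some formula has an infinite chain and no $n$-cycle;*

(c) *some indiscernible sequence is not $n$-cyclic.*

*Moreover, a sequence as in* (c) *has at least $n$ nonconstant coordinates.*

*Proof.* We say that a variable $x^k_i$ lies at *level* $k$ and in *column* $i$.

**(a)⇒(b).** Choose $r_0\le\dots\le r_{n-1}$ such that $s:=r_1+\dots+r_{n-1}<s+r_0$. For $n$-tuples $x,y$ put
$$\varphi(x,y):\qquad \bigwedge_{i=1}^{n-1}d(x_{i-1},y_i)\le r_i\ \ \wedge\ \ d(x_{n-1},y_0)>s .$$
In an $n$-cycle $c^0,\dots,c^{n-1}$, the walk $c^0_0,c^1_1,\dots,c^{n-1}_{n-1}$ would have length $s$, contradicting $\varphi(c^{n-1},c^0)$.

To obtain an infinite chain, apply Lemma 1 to $\{\varphi(x^k,x^l):k<l<\omega\}$. Each gap joins some $x^l_0$ to some $x^k_{n-1}$ with $k<l$. A walk from the first to the second must step from column $i-1$ to column $i$ for each $i=1,\dots,n-1$. These steps have total length $s$, and each raises the level. The walk ends at a lower level than it starts, so it takes at least one more step. Its length is therefore at least $s+r_0>s$, and there is no shortcut.

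**(b)⇒(c).** By Ramsey's theorem and compactness, take the chain to be indiscernible over the parameters of the formula. Append those parameters to each term.

**(c)⇒(a).** Let $(a^k)$ be indiscernible and not $n$-cyclic. We may index it by $\mathbb Z$. Let $\Gamma$ consist of all conditions in the variables $x^k_i$ that hold of the $a^k_i$. Then $\Gamma$ has no shortcut and is invariant under shifting levels.

Take the conditions of $\Gamma$ between equal or adjacent levels, and reduce the levels modulo $n$. The resulting set describes an $n$-cycle for $\operatorname{tp}(a^0,a^1)$, so it has a shortcut. Using shift invariance, lift the gap to $\Gamma$, and then lift the walk edge by edge from the same starting point. After a shift, we have in $\Gamma$:

- a gap $d(x^0_i,x^l_j)>s$ with $|l|\le1$;
- a walk $W$ of length at most $s$ from $x^0_i$ to some $x^m_j$ with $m\equiv l\pmod n$, each step changing the level by at most one.

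Since $\Gamma$ has no shortcut, $m\ne l$. Hence $|m|\ge n-1$.

Call an edge of $\Gamma$ a *jump* if it joins two different levels of one column. We claim:

$(*)$ *No walk in $\Gamma$ of length at most $s$ from $x^0_i$ to column $j$ contains a jump.*

Indeed, by indiscernibility and symmetry, a jump can be redirected to any level of its column without changing its length. Shifting the rest of the walk accordingly, we could make it end at $x^l_j$. This would be a shortcut in $\Gamma$.

Now $W$ has at least $n-1$ edges that change level. Let $r$ be the least of their lengths. By (B), there is a jump of length $2r$ at an endpoint of such a shortest edge. Insert this jump into $W$ and shift the rest of the walk. If $\operatorname{arch}(R)\le n-1$, then by (A) the length is unchanged, contradicting $(*)$. This proves (a).

**The last assertion.** The walk $W$ meets no constant column, since we could insert a jump of length $0$ there. It meets no column at two different levels, since we could replace the part in between by a jump of the same length. Either operation would contradict $(*)$. As $W$ visits at least $n$ levels, it visits at least $n$ nonconstant columns. ∎

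Finally, $\mathrm{SO}(T)=0$ says that all indiscernible sequences are constant, that is, $U$ is finite. Both this and $\operatorname{arch}(R)=0$ are equivalent to $R=\{0\}$. Parts 1 and 2 of the theorem follow, with stability given by the case $n=2$.

## 4. Simplicity and SU-rank

In the remaining sections $a,b,c,u,v$ are single points. Let $p=\operatorname{tp}(a/C)$. Call $s\in R$ *small for $p$* if $s$ is non-maximal and $s<2r$ whenever $d(a,c)\le r$ with $c\in C$. If $s$ is not small, any two realizations of $p$ are within $s$.

**Lemma 3.** *Let $\Sigma$ be a consistent parameter-free set of conditions whose gaps all have bounds small for $p$. Then $\Sigma$ is satisfied by realizations of $p$.*

*Proof.* For each variable $y$, add all conditions true of $aC$, with $y$ in place of $a$. Substituting $a$ for every variable makes all edges and all added gaps true. So the added gaps have no shortcut.

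A shortcut for a gap of $\Sigma$ must visit $C$, since $\Sigma$ is consistent. If it enters and leaves $C$ by edges of lengths $r$ and $r'$, its length is at least $2\min(r,r')$. This exceeds every small bound, so Lemma 1 applies. ∎

For $e\in J$, the relation $d\le e$ is an equivalence relation. Put
$$J(a/C)=\{e\in J: d(a,c)>e\text{ for all }c\in C\}.$$
This is an initial segment of $J$. Its elements are small for $\operatorname{tp}(a/C)$, so Lemma 3 gives:

**(C)** *If $e\in J(a/C)$, then $\operatorname{tp}(a/C)$ has infinitely many realizations pairwise more than $e$ apart.*

**Proposition 4.** *Suppose $\operatorname{arch}(R)\le2$ and $C\subseteq B$. Then $\operatorname{tp}(a/B)$ divides over $C$ iff $J(a/B)\ne J(a/C)$.*

*Proof.* Suppose $e\in J(a/C)\setminus J(a/B)$, and take $b\in B$ with $d(a,b)\le e$. Then $e\in J(b/C)$. By (C), the formula $d(x,b)\le e$ has infinitely many pairwise inconsistent conjugates over $C$, so it divides.

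Conversely, suppose $J(a/B)=J(a/C)$. Let $(B^k)_{k<\omega}$ be $C$-indiscernible with $B^0=B$. Write $u^k$ for the copy of $u\in B$ in $B^k$, and choose $a^k$ with $a^kB^k\equiv_C aB$. We must realize $\bigcup_k\operatorname{tp}(a^k/B^k)$.

By (A), $r+s+2\min(r,s)=r+s$ for all $r,s$. In particular $2r$ is idempotent. We have:

$(\dagger)$ *If $a$ is within $r$ of a point of $B$, then $d(a^k,a^l)\le2r$ for all $k,l$.*

This is trivial if $2r$ is maximal. Otherwise $2r\in J\setminus J(a/C)$. So some point of $C$ is within $2r$ of $a$, hence of every $a^k$, and $4r=2r$.

For $u,v\in B$ and any $k,l$ we deduce two estimates.

(i) *If $d(a,u)\le r$ and $d(a,v)\le s$, then $d(u^k,v^l)\le r+s$.* Use the walk $u^k,a^k,a^l,v^l$.

(ii) *If $d(a,u)\le r$ and $d(u^k,v^l)\le s$, then $d(a,v)\le r+s$.* If $r\le s$, use $a^l,a^k,u^k,v^l$. If $s\le r$, use $a^k,u^k,v^l,v^k$.

Each of these walks has length $r+s+2\min(r,s)=r+s$, by $(\dagger)$ for the first two and by (B) for the third (whose last step is trivial if $k=l$).

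Take all conditions true of $\bigcup_kB^k$, together with those true of each $a^kB^k$, with $x$ in place of $a^k$. Suppose there is a shortcut. We may assume its walk repeats no vertex.

If $x$ is not an endpoint, (i) lets us bypass it. This gives a shortcut among the parameters, which is impossible. If $x$ is an endpoint, the gap is $d(x,v^l)>t$, where $d(a,v)>t$. The walk starts with an edge $d(x,u^k)\le r$, where $d(a,u)\le r$. Its remaining part, possibly empty, gives $d(u^k,v^l)\le s$ with $r+s\le t$. This contradicts (ii). Lemma 1 completes the proof. ∎

**Proof of part 3.** We use these standard facts; see [TZ, Chapters 7–8] and [S, §2].

- A countable theory is simple (supersimple) iff every $1$-type does not divide over some countable (finite) subset of its domain.
- In a simple theory forking equals dividing, and SU is the foundation rank of forking extension. A supersimple theory has no infinite chain of forking extensions of $1$-types.
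- Simple theories do not have $\mathrm{SOP}_3$, and superstable is equivalent to stable and supersimple.

The identity in part 3 is equivalent to $\operatorname{arch}(R)\le2$, because $r_0+r_1+r_2\le r_1+r_1+r_2$ when $r_0\le r_1$. If it fails, $T$ has $\mathrm{SOP}_3$ and is not simple. So assume it holds.

Given $a$ and $B$, choose for each $e\in J\setminus J(a/B)$ a point of $B$ within $e$ of $a$. These points form a countable set $C$ with $J(a/C)=J(a/B)$. By Proposition 4, $T$ is simple. If $J$ is well-ordered, only the least such $e$, if any, needs a point, so $T$ is supersimple.

For any $e\in J(a/B)$, choose $b$ so that $(a,b)$ has the type of a pair at distance $e$ in $U$. Then
$$J(a/Bb)=\{f\in J:f<e\}.$$
An infinite descending sequence in $J$ therefore gives an infinite forking chain, and then $T$ is not supersimple.

If $J$ is well-ordered, the same formula and Proposition 4 show that the forking extensions of $\operatorname{tp}(a/B)$ yield exactly the proper initial segments of $J(a/B)$. By induction, $\mathrm{SU}(a/B)$ is the order type of $J(a/B)$. Taking $B=\emptyset$ gives the rank of $T$.

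Finally, if $T$ is stable, then $J$ consists of all non-maximal elements of $R$. This gives the criterion for superstability. ∎

## 5. Imaginaries

Weak elimination of imaginaries means that for every imaginary $\varepsilon$ there is a finite real set $A\subseteq\operatorname{acl}^{\rm eq}(\varepsilon)$ with $\varepsilon\in\operatorname{dcl}^{\rm eq}(A)$. Part 4 is trivial if $R=\{0\}$, so assume $0\in J$.

**Lemma 5.** *If $J=\{0\}$, every $C$-definable equivalence relation on the realizations of $p=\operatorname{tp}(a/C)$ is equality or has one class.*

*Proof.* By quantifier elimination, the relation agrees on $p$ with a finite Boolean combination $\theta$ of formulas $d(x,y)\le s$. We may take all these $s$ small for $p$, since the other such formulas always hold on $p$. Let $X\subseteq R$ be the set of distances satisfying $\theta$. It contains $0$.

Let $r\in X$ and $t\le2r$. There is a possibly degenerate triangle in $U$ with sides $r,r,t$. By Lemma 3, three realizations of $p$ agree with it on all relations occurring in $\theta$. Transitivity gives $t\in X$.

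Thus $X$ is an initial segment closed under doubling. By the form of $\theta$, either $X=R$ or $X=[0,e]$ for some small $e$. In the second case $2e=e$, so $e=0$. Hence $\theta$ is universal or is equality, in $U$ and therefore in the monster model. ∎

**Proof of part 4.** Suppose $J=\{0\}$. Given $\varepsilon$, choose a minimal finite real set $A$ over which it is definable. It suffices to show that every conjugate $B$ of $A$ over $\varepsilon$ equals $A$.

If not, take $a\in A\setminus B$ and put $C=A\setminus\{a\}$. Write $\varepsilon=f(a)$ with $f$ a $C$-definable function. By (C) with $e=0$, there is $a'\ne a$ with $a'\equiv_{BC}a$. Since $\varepsilon$ is definable over $B$, we have $f(a')=\varepsilon$. Lemma 5, applied to the relation $f(x)=f(y)$, now shows that $f$ is constant on $\operatorname{tp}(a/C)$. So $\varepsilon$ is definable over $C$, contradicting minimality.

Conversely, let $0<e\in J$, and let $\varepsilon$ be a class of $d\le e$. Since there is one $1$-type, all classes are conjugate, and all points of this class are conjugate over $\varepsilon$. The class is infinite, by Lemma 1 applied to $\{0<d(y_k,y_l)\le e:k<l<\omega\}$. So none of its points is algebraic over $\varepsilon$. But by (C), any real set over which $\varepsilon$ is definable must meet the class. Thus weak elimination of imaginaries fails. ∎

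## References

[C1] G. Conant, *Neostability in countable homogeneous metric spaces*, Ann. Pure Appl. Logic 168 (2017). arXiv:1504.02427.

[C2] G. Conant, *Distance structures for generalized metric spaces*, Ann. Pure Appl. Logic 168 (2017). arXiv:1502.05002.

[CT] G. Conant and C. Terry, *Model theoretic properties of the Urysohn sphere*, Ann. Pure Appl. Logic 167 (2016). arXiv:1401.2132.

[HKN] J. Hubička, M. Konečný and J. Nešetřil, *Conant's generalised metric spaces are Ramsey*. arXiv:1710.04690.

[KRS] I. Kaplan, N. Ramsey and P. Simon, *Generic stability independence and treeless theories*, Forum Math. Sigma 12 (2024).

[Ko] V. Koponen, *Binary simple homogeneous structures*. arXiv:1609.02433.

[Kr] A. Kruckman, *Infinitary limits of finite structures*, PhD thesis, University of California, Berkeley, 2016.

[M] S. Mutchnik, *Some applications of the real strict order property hierarchy*. arXiv:2606.28740.

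[S] S. Shelah, *Toward classifying unstable theories*, Ann. Pure Appl. Logic 80 (1996).

[TZ] K. Tent and M. Ziegler, *A Course in Model Theory*, Cambridge University Press, 2012.
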